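\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fp}{\mathfrak p}
\newcommand{\mm}{\mathbf m}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\grad}{grad}
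\DeclareMathOperator{\ev}{ev}

\title{The center of the $G_2$ skein algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the center of the $G_2$ skein algebra of every oriented surface of finite type, closed or punctured, at every complex root of unity where the skein relations are defined. We construct a Frobenius map on $G_2$ skein modules of 3-manifolds and show that, for surfaces, it is injective and generates the center together with the peripheral loops. For a closed surface the center is therefore the coordinate ring of the $G_2$ character variety. On knots the map is given by threading power sum polynomials, but these elements do not generate its image when the Euler characteristic is negative.
\end{abstract}

\tableofcontents

\section{Introduction}

A skein algebra is spanned by diagrams on a surface, which are multiplied by stacking and simplified by local relations depending on a parameter $q$. For the exceptional group $G_2$ the diagrams are Kuperberg's webs \cite{Kup}, trivalent graphs with single and double strands. At $q=1$ the skein algebra $\cS_q(\Sigma)=\cS_q^{G_2}(\Sigma)$ is the ring of functions on the $G_2$ character variety of $\Sigma$. At other roots of unity it is usually noncommutative, but it has a large center. The goal of this paper is to find all of that center.

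\subsection{Central elements at roots of unity}

For $SL_2$, Bonahon and Wong \cite{BW} constructed a Frobenius map by threading Chebyshev polynomials along links, and Frohman, Kania-Bartoszy\'nska and L\^e \cite{FKL} computed the center. Frobenius maps for $SL_3$ and $SL_d$ appear in \cite{Hig,KLW}, and Kim and Wang \cite{KW} computed the center for $SL_3$ and punctured surfaces. The analogous statements are not automatic: the $PGL_2$ Frobenius map of the torus can fail to be injective \cite{PGL}.

For $G_2$, Beaumont-Gould, Brodsky, Higgins, Hogan, Melby and Piazza \cite{B+} introduced polynomials $P_k(x,y)$ and $Q_k(x,y)$. These express the traces of $g^k$ in the representations of dimensions 7 and 14 through the traces $x,y$ of $g$. Let $n$ be the order of $q^2$. They proved that $P_n$ and $Q_n$ are \emph{transparent}, meaning that their threadings pass through other strands. They also proved that $P_n,Q_n$ generate all transparent polynomials when $3\nmid n$. They raised the problem of extending threading to a homomorphism on webs, and expected the threaded knots to generate its image.

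There are also results for algebras defined directly from quantum groups. For $G_2$ they assume that the order of $q$ is prime to $6$. Ganev, Jordan and Safronov \cite{GJS} obtain Frobenius maps and Azumaya loci for quantum character varieties. For surfaces with boundary, Baseilhac, Faitg and Roche \cite{BFR} compute the centers of the quantum graph algebra and of its invariants under the small quantum group. Both of those algebras are larger than the skein algebra.

\subsection{Main results}

We use the skein relations of \cite[\S2]{B+} over $\C$. Throughout, $q$ is a root of unity with $[12]\ne0$, as those relations require, and $n$ is the order of $q^2$. Surfaces are connected, oriented and of finite type, and boundary circles count as punctures. Put
\[
l_1=n,\qquad l_2=n/\gcd(n,3),
\]
\[
(\hat x,\hat y)=
\begin{cases}
(P_n,\ Q_n)&\text{if }3\nmid n,\\
(Q_{n/3}-P_{n/3},\ \ P_n+Q_{n/3}-P_{n/3})&\text{if }3\mid n.
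\end{cases}
\]

\begin{theorem}[Proposition \ref{transparent} and Theorem \ref{frobenius}]\label{A}
The transparent polynomials form the ring $\C[\hat x,\hat y]$. For every oriented 3-manifold $M$ there is a natural map $\Fr:\cS_1(M)\to\cS_q(M)$ with transparent image, which threads $\hat x$ along single-strand knots and $\hat y$ along double-strand knots.
\end{theorem}

Our main theorem says that this accounts for the whole center.

\begin{theorem}[Theorems \ref{punctured} and \ref{closed}]\label{B}
For every surface $\Sigma$, the homomorphism $\Fr:\cS_1(\Sigma)\to\cS_q(\Sigma)$ is injective, and the center of $\cS_q(\Sigma)$ is generated by its image and the peripheral loops. More precisely:
\begin{enumerate}
\item If $\Sigma$ is closed, the center is isomorphic to $\C[\Hom(\pi_1\Sigma,G_2)]^{G_2}$.
\item If $\Sigma$ has punctures and $\chi(\Sigma)<0$, the center is free over the image of $\Fr$. A basis is given by the products $\prod_k x_k^{i_k}y_k^{j_k}$ with $0\le i_k<l_1$ and $0\le j_k<l_2$, where $x_k,y_k$ are the single and double loops around the $k$-th puncture.
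\end{enumerate}
\end{theorem}

Webs with vertices are needed here, so the expectation of \cite{B+} fails.

\begin{theorem}[Theorem \ref{knots}]
If $\chi(\Sigma)<0$, threadings of transparent polynomials along knots generate a proper subalgebra of the image of $\Fr$.
\end{theorem}

For punctured surfaces we compare leading terms, following the strategy of \cite{FKL,KW}, with dual Weyl modules in place of web coordinates. For closed surfaces we use the fact that Dehn twists permute the web basis. An element on which a Dehn twist has a constant eigenvalue must then avoid the twisting curve. We multiply central elements by Frobenius elements to make their eigenvalues constant, and this reduces the problem to punctured surfaces.

Unlike the arguments of \cite{B+}, ours use quantum groups, and apart from Proposition \ref{transparent} they are given only over $\C$. For closed surfaces we determine the center without deciding whether the whole algebra is a domain.

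When $n=1$ the single-strand relations are those at $q=1$, and Theorems \ref{A} and \ref{B} are trivial. So we assume $n\nmid12$, which gives $l_1\ge5$ and $l_2\ge3$. Theorem \ref{B} is also immediate for the sphere, disk and annulus, whose skein algebras are $\C$, $\C$ and $\C[x,y]$.

\section{$G_2$ webs and tilting modules}

We first collect what we need about quantum groups and about the web basis. We write $a\doteq b$ if $a$ is a nonzero scalar multiple of $b$.

\subsection{The quantum group}

Let $X$ be the weight lattice of $G_2$, which equals the root lattice, and let $\cW$ be the Weyl group. The simple roots are $\alpha_1,\alpha_2$, with $(\alpha_1,\alpha_1)=2$ and $(\alpha_2,\alpha_2)=6$. We write $\lambda=\lambda^1\omega_1+\lambda^2\omega_2$ in fundamental weights, and call $\lambda$ \emph{restricted} if $0\le\lambda^i<l_i$. Set
\[
X_0=\{\lambda: q^{2(\lambda,\mu)}=1\text{ for all }\mu\in X\}
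=\Z l_1\omega_1+\Z l_2\omega_2=\Z l_1\alpha_1+\Z l_2\alpha_2 .
\]
One checks that $q^{(\lambda,\lambda)}=1$ on $X_0$. The vectors $l_i\alpha_i$ are the simple roots of a second root system of type $G_2$, in which long and short are exchanged if $3\mid n$. Let $G$ be the complex group with this root system. We identify
\[
\cA:=\C[x,y]=\C[X]^{\cW},\qquad \cA_0:=\C[X_0]^{\cW}=\C[G]^G .
\]
The fundamental characters of $G$ are $\hat x$ and $\hat y$. Indeed, $P_k-1$ is the sum of $e^{k\alpha}$ over short roots $\alpha$, and $Q_k-P_k-1$ is the same sum over long roots.

Let $U$ be Lusztig's divided power quantum group at $q$, and let $\cC$ be the ribbon category of its finite-dimensional $X$-graded modules. We choose the coproduct so that the braiding is the flip composed with
\begin{equation}\label{R}
q^{(\mathrm{wt},\mathrm{wt})}\Big(1+\sum_i c_i\,E_i\otimes F_i+\cdots\Big),\qquad c_i\neq0 .
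\end{equation}
Let $L(\lambda)\subset\nabla(\lambda)$ be the simple and dual Weyl modules. Let $T(\lambda)$ be the indecomposable tilting modules, which are self-dual since $-1\in\cW$, and let $\cT$ be the category of tilting modules. Let $H$ be the Hopf algebra of matrix coefficients of $\cC$. We use four known facts.

\begin{itemize}
\item[(Q1)] Modules with a good filtration (one by $\nabla(\lambda)$'s) are closed under tensor products and have $H^1(U,-)=0$. The $U\otimes U$-module $H$ is filtered by dominant weights, with layers $\nabla(\lambda)\otimes\nabla(\lambda)$. See \cite[27.3, 29.3]{Lus} and \cite{Par,And}.

\item[(Q2)] For a weight vector $f\neq 0$, let $\varepsilon_i(f)$ and $\varphi_i(f)$ be the largest $a$ with $E_i^{(a)}f\ne0$ and $F_i^{(a)}f\neq0$, respectively. Take the coefficient of the highest vector in the first factor and of the lowest vector in the third. This identifies $\Inv(\nabla(\lambda)\otimes M\otimes\nabla(\mu))$ with the space of $f\in M_{\mu-\lambda}$ having $\varepsilon_i(f)\le\lambda^i$ and $\varphi_i(f)\le\mu^i$. See \cite[23.3, 31.2]{Lus}.

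\item[(Q3)] The modules with weights in $X_0$ form a subcategory $\cC_0$ which is ribbon equivalent to $\mathrm{Rep}\,G$ and has trivial double braiding with $\cC$. On it $E_i,F_i$ act by zero, and $E_i^{(l_i)},F_i^{(l_i)}$ act as the Chevalley generators of $G$ up to signs. The quotient $U^-/\sum_iU^-F_i$ has the graded dimension of the enveloping algebra of the negative nilradical of $G$. See \cite[Ch.~35, especially 35.4.2]{Lus} and \cite{Neg1}.

\item[(Q4)] The category $\cC$ has enough projectives, and $L(\lambda+\mu)\cong L(\lambda)\otimes L(\mu)$ for restricted $\lambda$ and dominant $\mu\in X_0$. See \cite{Neg2}.
\end{itemize}

\subsection{Webs as tilting modules}

The following equivalence has been announced by Ostrik and Snyder, except when $q$ has order 16; see \cite[Theorem 4]{SS}. We include a proof, by the light ladder method of \cite{Eli,Bod}.

\begin{proposition}\label{tilting}
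The additive idempotent completion of the web category at $q$ is ribbon equivalent to $\cT$.
\end{proposition}

\begin{proof}
The double strand is the image of an idempotent $p$ on two single strands, so we need only consider single-strand endpoints. The module $V=\nabla(\omega_1)$ is simple, hence tilting, because $[2]\ne0$. Let $e_1,\dots,e_7$ be a weight basis, with decreasing weights $\mu_j$.

Kuperberg's functor is defined for an indeterminate $v$ in place of $q$. Normalize the cap to be regular and nondegenerate at $v=q$. Write the vertex as $\kappa m$, with $m:V\otimes V\to V$ regular and nonzero there. The crossing relation and its rotation express $(v^2-v^{-2})\kappa^2m^*m$ through braidings, cups and caps, so $\kappa^2$ has no pole at $q$. It has no zero either, since otherwise the crossing relation on $e_1\otimes e_1$ would give $q^2=q^3/[2]$. So the functor specializes.

By \cite{Kup} and (Q1), the webs with $k$ endpoints and $\Hom_U(V^{\otimes k},\C)$ both have the classical dimension. By the classical tensor product rule, this is the number of \emph{paths}, that is, sequences $(j_1,\dots,j_k)$ with $\sum\mu_{j_s}=0$ such that each $\mu_{j_1}+\dots+\mu_{j_{s-1}}-\epsilon_{j_s}$ is dominant. Here
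\[
(\epsilon_1,\dots,\epsilon_7)=(0,\omega_1,\omega_2,\omega_1,2\omega_1,\omega_2,\omega_1).
\]
It suffices to find this many webs with independent images.

The vector $e_1\otimes e_7$ generates $V\otimes V$, so $m(e_1\otimes e_7)\doteq e_4$. Applying raising operators gives $m(e_1\otimes e_5)\doteq e_2$ and $m(e_1\otimes e_4)\doteq e_1$. Applying $F_1$ to $m(e_1\otimes e_3)=0$ gives $m(e_2\otimes e_3)\doteq e_1$. The highest vector of $V'=\operatorname{im}p$ involves both $e_1\otimes e_2$ and $e_2\otimes e_1$. Also $p(e_1\otimes e_2)\neq0$, since $p$ kills $F_1(e_1\otimes e_1)$.

Let $u_\lambda$ be the highest vector of $V^\lambda=V^{\otimes\lambda^1}\otimes V'^{\otimes\lambda^2}$. The formulas above show that the seven web maps
\[
1,\quad p,\quad 1\otimes m,\quad m,\quad p(1\otimes m),\quad 1\otimes\mathrm{cap},\quad\mathrm{cap}
\]
send $u_{\epsilon_j}\otimes e_j$ to nonzero multiples of $u_{\epsilon_j+\mu_j}$. Add identity strands and reorder factors by braidings. Whenever $\lambda-\epsilon_j$ is dominant, this gives a map $V^\lambda\otimes V\to V^{\lambda+\mu_j}$ which is nonzero on $u_\lambda\otimes e_j$. It kills $u_\lambda\otimes e_i$ for $i<j$, by weight. Composing along a path gives a functional that is nonzero on $e_{j_1}\otimes\dots\otimes e_{j_k}$ and zero on all lexicographically earlier tensors. These functionals are independent.
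\end{proof}

For a ribbon category $\mathcal D$, let $\Sk_{\mathcal D}(M)$ be the span of $\mathcal D$-colored ribbon graphs in $M$, modulo the relations of $\mathcal D$ in balls. Adding sums and retracts does not change it. Hence $\cS_q(M)=\Sk_\cT(M)$, and likewise $\cS_1(M)=\Sk_{\mathrm{Rep}\,G}(M)$ by \cite{Kup}.

\subsection{Dehn twists and the web basis}

By \cite[Theorem 2.4]{B+}, which builds on \cite{SW}, the skein module of a surface, with or without marked points, is free over the coefficient ring. A basis consists of the webs with no crossings, no internal double edges and no disk faces with fewer than six sides. These are taken up to isotopy and interchange of parallel loops. The mapping class group permutes this basis.

\begin{lemma}\label{basis}
Let $\gamma$ be an essential simple closed curve on a closed surface $\Sigma$, with Dehn twist $\tau$.
\begin{enumerate}
\item Suppose a basis web is fixed by a product of twists about disjoint nonisotopic curves, in which $\tau$ has nonzero exponent. Then the web can be isotoped off $\gamma$. Consequently, every finite-dimensional $\tau$-stable subspace of $\cS_q(\Sigma)$ lies in the fixed subalgebra $\cS_q(\Sigma)^\tau$.
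\item In genus one, $\cS_q(\Sigma)^\tau=\cA$. In higher genus, let $\Sigma'=\Sigma\setminus\gamma$. Then $\cS_q(\Sigma')$ is free over its peripheral subalgebra $\cA\otimes\cA$, and $\cS_q(\Sigma)^\tau=\cS_q(\Sigma')\otimes_{\cA\otimes\cA}\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N$ be a regular neighborhood of the web, with complementary disks filled in. The web is a finite graph, so some power of the multitwist fixes the homotopy class of every closed path in it. That power fixes every simple closed curve in $N$. A multitwist fixes only curves having zero intersection number with its twisting curves \cite[Ch.~3]{FM}. So $\gamma$ can be isotoped off $\partial N$, and then out of $N$. The last claim follows because every $\tau$-orbit in the basis is a point or is infinite.

(2) By (1), the fixed subalgebra is spanned by basis webs missing $\gamma$. Each is a monomial in loops parallel to $\gamma$, times a basis web of $\Sigma\setminus\gamma$ with no such loop. Suppose two webs of the latter kind are isotopic in $\Sigma$. The isotopy carries $\gamma$ to a curve $\gamma'$ missing the second web. Bigons between $\gamma$ and $\gamma'$ contain no part of that web. After they are removed, neither does the annulus between the curves, because basis webs in an annulus are parallel loops. So the webs are isotopic in $\Sigma\setminus\gamma$, and the claims follow.
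\end{proof}

\section{Transparent elements}

\subsection{Transparent polynomials}\label{A11}

We recall some results of \cite[\S\S3, 5]{B+}. The algebra $\cA_{1,1}$ of webs in an annulus with one endpoint on each boundary circle is commutative. Its basis includes the webs $\mathsf a^i\mathsf c^j$, $i\in\Z$, $j\geq0$. Here $\mathsf a$ is the Dehn twist of a radial strand, and $\mathsf c$ is a core circle joined by one edge to each endpoint.

Grade $\C[X]$ by $\deg e^\nu=(\nu,\omega_1)$. There are injective homomorphisms $F^\star,F_\star$ from a graded subalgebra containing $\cA$ to $\C[\mathsf a^{\pm1},\mathsf c]$, with $F^\star=q^{2k}F_\star$ in degree $k$. The elements obtained by placing $f\in\cA$ over and under the radial strand agree with $F^\star f$ and $F_\star f$ after multiplication by $\mathsf a-1$. Finally, $f$ is transparent if and only if $F^\star f=F_\star f$.

\begin{proposition}\label{transparent}
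The transparent polynomials form $\cA_0=\C[\hat x,\hat y]$. The same holds over any integral domain in which $q$ and $[12]$ are invertible and $q^2$ has order $n$.
\end{proposition}

\begin{proof}
The results just recalled hold over such domains. They show that $f$ is transparent exactly when $q^{2(\nu,\omega_1)}=1$ for each $e^\nu$ occurring in $f$. The set of these $\nu$ is $\cW$-stable and $\cW\omega_1$ spans $X$, so the condition is that they all lie in $X_0$.
\end{proof}

\subsection{Handlebodies}

We use the lattice gauge theory description of skeins, as in \cite{BFK}. Let $\Gamma$ be a ribbon graph with oriented edge set $\mathsf E$. A \emph{coloring} assigns a module $M_e$ to each edge and an invariant tensor to each vertex. The product of these tensors lies in $\bigotimes_eM_e^*\otimes M_e$. Its image in $\cL_\Gamma=H^{\otimes\mathsf E}$ is the \emph{coefficient} of the coloring. It belongs to the space $I_\Gamma$ of invariants for one copy of $U$ at each vertex.

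Order the tuples $\boldsymbol\lambda=(\lambda_e)$ of dominant weights by a generic linear functional which is positive on simple roots. This is a well-ordering, and by (Q1) it filters $I_\Gamma$.

\begin{lemma}\label{coend}
Coefficients identify $I_\Gamma$ with the span of $\cT$-colorings, modulo multilinearity and sliding morphisms along edges. Moreover,
\[
\gr_{\boldsymbol\lambda}I_\Gamma=\bigotimes_{\text{vertices }s}\Inv\Big(\bigotimes_{e\ni s}\nabla(\lambda_e)\Big).
\]
\end{lemma}

\begin{proof}
Call the right side $J_{\boldsymbol\lambda}$. By (Q1), $\gr_{\boldsymbol\lambda}I_\Gamma\subset J_{\boldsymbol\lambda}$. Filter the span of colorings by the colors $T(\lambda_e)$.

The kernel of $T(\lambda)\to\nabla(\lambda)$ has a good filtration with weights below $\lambda$. It is therefore a quotient of a tilting module $T'$ with weights below $\lambda$, by a submodule with good filtration. By (Q1), the space of colorings with colors $T(\lambda_e)$ surjects onto $J_{\boldsymbol\lambda}$. The kernel is spanned by colorings in which one leg of one vertex factors through some $T'\to T(\lambda_e)$. Sliding this morphism along its edge lowers the filtration. So both associated graded spaces equal $J_{\boldsymbol\lambda}$, compatibly with the coefficient map.
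\end{proof}

Let $N$ be a disjoint union of handlebodies with spine $\Gamma$. Cut a $\cC$-colored graph in $N$ along the disks dual to the edges of $\Gamma$, evaluate in each ball, and take the coefficient. Moving a piece of the graph through a disk slides a morphism along an edge, so this defines
\[
\ev_N:\Sk_\cC(N)\to I_\Gamma .
\]
The $\cT$-colorings of $\Gamma$ span $\Sk_\cT(N)$. Hence Lemma \ref{coend} shows that $\ev_N$ induces an isomorphism $\cS_q(N)\cong I_\Gamma$.

For any other ribbon graph $\Gamma'\subset N$, the value of $\ev_N$ on a coloring of $\Gamma'$ depends only on its coefficient. Indeed, a fixed diagram of $\Gamma'$ defines a linear map on $\bigotimes M_e^*\otimes M_e$ which is compatible with morphisms in each $M_e$. Such a map factors through the coend $\cL_{\Gamma'}$.

At $q=1$ we recover the standard isomorphism
\[
\cO(\Sigma):=\cS_1(\Sigma)\cong\C[\Hom(\pi_1\Sigma,G)]^G
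\]
for punctured surfaces. It also holds for closed surfaces. The relations for sliding a strand across a puncture $\partial$ span the invariants in the ideal generated by the entries of $\rho(\partial)-1$, because $G$ is reductive.

\subsection{The Frobenius map}

\begin{theorem}\label{frobenius}
There are linear maps $\Fr:\cS_1(M)\to\cS_q(M)$, natural for embeddings of oriented 3-manifolds. The image of a web lies in its regular neighborhood and can be passed through any other web. On links, $\Fr$ threads $\hat x$ along single strands and $\hat y$ along double strands. For surfaces it is an algebra homomorphism with central image.
\end{theorem}

\begin{proof}
Given a $\cC$-colored graph in $M$, replace its coloring by a combination of $\cT$-colorings with the same coefficient. By Lemma \ref{coend} this gives a well-defined element of $\cS_q(M)$. Call this operation $r$. It preserves $\ev_N$ for every $N$ as above containing the graph.

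The graphs in a skein relation agree outside a ball. The union of that ball with a neighborhood of their common part is a disjoint union $N$ of handlebodies. Thus $r$ takes the relation to an element of $\cS_q(N)$ killed by $\ev_N$, which is zero. So $r$ defines a map $\Sk_\cC(M)\to\cS_q(M)$. Let $\Fr$ be the composite
\[
\cS_1(M)=\Sk_{\cC_0}(M)\longrightarrow\Sk_\cC(M)\overset r\longrightarrow\cS_q(M).
\]
The map $r$ respects embeddings and disjoint unions, and it fixes $\cT$-colored graphs. This gives naturality and multiplicativity, and with (Q3) it gives transparency.

The coefficient of a loop is the quantum trace of its color, which depends only on the character of the color. So $r$ threads that character. The characters of the two fundamental modules in $\cC_0$ are $\hat x$ and $\hat y$.
\end{proof}

From now on $\cS_q(\Sigma)$ is an $\cO(\Sigma)$-module through $\Fr$.

\begin{lemma}\label{finite}
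If $\Gamma$ is a spine of $\Sigma$, this action extends to an equivariant action of $\C[G^{\mathsf E}]$ on $\cL_\Gamma$, which makes $\cL_\Gamma$ finitely generated and flat. For every surface, $\cS_q(\Sigma)$ is a finitely generated $\cO(\Sigma)$-module.
\end{lemma}

\begin{proof}
Twist the coproduct by the bicharacter $(a\alpha_1+b\alpha_2,a'\alpha_1+b'\alpha_2)\mapsto q^{3ab'}$. This leaves the ribbon category unchanged. It replaces the first factor of \eqref{R} by $q^{2aa'-6ab'+6bb'}$, which is $1$ if either weight lies in $X_0$. The second factor acts trivially when either module is in $\cC_0$, so such modules now braid by the ordinary flip. Their coefficients thus form a central Hopf subalgebra $\C[G]\subset H$, and $\Fr(\phi)$ acts by multiplication by $\phi$ in $H^{\otimes\mathsf E}$.

Let $P$ be the sum of the projective covers of the restricted simple modules. By (Q4), every module is a quotient of $P\otimes M$ for some $M\in\cC_0$. So the coefficients of $P$ generate $H$ over $\C[G]$. In particular $H$ is Noetherian and residually finite-dimensional. Such a Hopf algebra is flat over any Noetherian Hopf subalgebra \cite{Skr}.

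The $\C[G^{\mathsf E}]$-submodule generated by $I_\Gamma$ has finitely many invariant generators. Since $\cC_0$ is semisimple, taking invariants shows that they generate $I_\Gamma$ over $\cO(\Sigma)$. The skein algebra of a closed surface is a quotient of that of the once-punctured surface.
\end{proof}

\section{Punctured surfaces}

We compute the center from leading terms, one triangle at a time.

\subsection{The algebra $\cB$}

Let $\cB=\bigoplus_\lambda\nabla(\lambda)$, with the Cartan product $\nabla(\lambda)\otimes\nabla(\mu)\to\nabla(\lambda+\mu)$. It has the subalgebra $\cB_0=\bigoplus_{\lambda\in X_0}L(\lambda)$. Let $v_\lambda^\pm$ be the highest and lowest vectors. A \emph{weight vector} of $\cB$ will always lie in a single summand.

The Cartan product is unique up to scalar, so composing it with the braiding multiplies it by $q^{(\lambda,\mu)}$. By \eqref{R}, the vectors $v^\pm_\lambda$ commute with weight vectors up to scalars depending only on the weights and summands. Put $v_i=v_{\omega_i}^+$ and $v_i'=F_iv_i$. For any weight vector $f$, formula \eqref{R} also gives
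\begin{equation}\label{commute}
v_i'f\in\C fv_i'+\C^*v_i\,F_if .
\end{equation}

The tensor powers of $\cB$ are domains. Indeed, if $a=\varepsilon_i(f)$ and $b=\varepsilon_i(g)$, then $E_i^{(a+b)}(fg)\doteq E_i^{(a)}f\cdot E_i^{(b)}g$. Repeating this in all tensor factors leads to a product of highest vectors, which is nonzero. It follows also that $\varepsilon_i$ and $\varphi_i$ are additive on products.

\begin{lemma}\label{normal}
Suppose a weight vector $f\ne0$ satisfies $fv_i'\doteq v_i'f$ for $i=1,2$. Then $v_\kappa^-v_\eta^+f\in\cB_0$ for some dominant $\kappa,\eta$.
\end{lemma}

\begin{proof}
Fix $i$ and drop it from the notation. By \eqref{commute}, $vFf\in\C v'f$. We have $Fv'=0$ and $F(v^j)\in\C v^{j-1}v'$. So applying $F$ and multiplying by $v$ shows inductively that $v^jF^jf\in\C v'^jf$.

Since $F^l=0$, there is a largest $j<l$ with $F^jf\ne0$. Then $v^lF^jf\doteq v'^jv^{l-j}f$. The operator $F$ kills $v^l$, $F^jf$ and $v'$, and therefore kills $v^{l-j}f$. As $F_1v_2=F_2v_1=0$, there is an $\eta$ such that $F_1$ and $F_2$ both kill $v_\eta^+f$.

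Choose $\kappa$ so that $g=v_\kappa^-v_\eta^+f$ lies in $\nabla(\lambda)$ with $\lambda\in X_0$. It is still killed by $F_1,F_2$. Its weight is $\nu-\lambda$, with $\nu$ independent of $\kappa$. A vector $g$ of this weight is determined by the functional $u\mapsto ug\in\C v_\lambda^-$ on $U^-_{-\nu}$. So the vectors of this weight killed by $F_1,F_2$ form a space of dimension at most $\dim(U^-/\sum U^-F_i)_{-\nu}$. This space contains $L(\lambda)_{\nu-\lambda}$, which attains the bound when $\kappa^1,\kappa^2$ are large, by (Q3). Hence $g\in L(\lambda)$ for such $\kappa$.
\end{proof}

\subsection{The triangle algebra $\cP$}

Let
\[
\cP=\bigoplus_{\lambda_1,\lambda_2,\lambda_3}\Inv\big(\nabla(\lambda_1)\otimes\nabla(\lambda_2)\otimes\nabla(\lambda_3)\big)
\]
be the algebra of invariants in the braided tensor cube of $\cB$, graded by $X^3$. Define $\cP_0\subset\cP$ from $\cB_0$ in the same way. Pictorially, one multiplies by stacking two tripods in a triangle and merging their legs. Changing the order in which legs merge changes the result by a scalar. Thus rotating the triangle preserves products up to scalars.

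Fact (Q2) gives a map $\pi:\cP\to\cB$, injective in each degree. It is multiplicative up to scalars depending on the degrees, since only the first term of \eqref{R} contributes to the coefficient that defines $\pi$. Every weight vector of $\cB$ is the image of a homogeneous element.

An arc colored by $\nabla(\omega_i)$ and joining sides $j,k$ defines a \emph{corner element} $p_{jk,i}$. We have
\[
\pi(p_{12,i})\doteq v^-_{\omega_i},\qquad\pi(p_{23,i})\doteq v^+_{\omega_i},\qquad\pi(p_{13,i})\doteq1 .
\]
So corner elements commute with homogeneous elements up to scalars depending on the degrees. A monomial in them is described by a dominant weight at each corner. We call it \emph{restricted} if these weights are restricted. Note that $p_{jk,i}^{l_i}\in\cP_0$.

\begin{lemma}\label{triangle}
The restricted corner monomials are linearly independent over $\cP_0$. If a homogeneous $z\in\cP$ commutes up to scalars with all homogeneous elements, then $z\in\mm\cP_0$ for a restricted corner monomial $\mm$.
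\end{lemma}

\begin{proof}
In a homogeneous linear relation, the degree of the monomials is fixed modulo $X_0$. So each monomial is determined by its weight $\eta$ at the corner $23$. Applying $\pi$ gives $\sum_\eta v_\eta^+g_\eta=0$, with each $g_\eta$ killed by $F_1,F_2$. Take the lexicographically largest $\eta$ with $g_\eta\neq0$. Apply $F_1^{\eta^1}$, cancel the resulting power of $v_1'$, and apply $F_2^{\eta^2}$. Since $\eta$ is restricted, this gives $g_\eta=0$, a contradiction.

For the second claim, let $\ord_p(z)$ be the largest $k$ with $z\in p^k\cP$. For $p=p_{13,i}$, fact (Q2) gives
\[
\ord_p(z)=\min\big(\lambda_1^i-\varepsilon_i(\pi z),\ \lambda_3^i-\varphi_i(\pi z)\big).
\]
Both entries are additive on products. Both equal $1$ on $p$ and $0$ on the other corner elements. Comparing (Q2) with its classical version shows that $z\in\cP_0$ if and only if its degree lies in $X_0^3$ and $\pi z\in\cB_0$. We conclude:
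\begin{itemize}
\item multiplying by a corner monomial adds its exponent of $p$ to $\ord_p$;
\item on homogeneous elements of $\cP_0$, $\ord_p$ is divisible by $l_i$, and division by $p^{l_i}$, when possible, stays in $\cP_0$.
\end{itemize}
By rotation, the same holds at every corner.

We may assume that no corner element divides $z$. Lemma \ref{normal} applies to $\pi z$, so $\pi(\mm z)\in\cB_0$ for some corner monomial $\mm$. The degree of $\mm z$ then has $\lambda_2$ and $\lambda_3-\lambda_1$ in $X_0$. After including suitable powers of the $p_{13,i}$ in $\mm$, we get $\mm z\in\cP_0$. The exponents of $\mm$ are the numbers $\ord_p(\mm z)$, so they are divisible by the corresponding $l_i$. Dividing by $\mm$ gives $z\in\cP_0$.
\end{proof}

\subsection{The center}

\begin{theorem}\label{punctured}
Suppose $\Sigma$ has punctures and $\chi(\Sigma)<0$. Then $\cS_q(\Sigma)$ is a domain and $\Fr$ is injective. The center is free over $\cO(\Sigma)$, with the basis stated in Theorem \ref{B}.
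\end{theorem}

\begin{proof}
Choose an ideal triangulation without self-folded triangles, and apply Lemma \ref{coend} to the dual graph. It identifies $\gr\cS_q(\Sigma)$ with the \emph{balanced} part of $\bigotimes_t\cP$, where $t$ runs over the triangles. This is the part in which the two weights on each edge agree. Products agree up to scalars depending on the degrees, so $\gr\cS_q(\Sigma)$ is a domain. The map $\gr\Fr$ is the inclusion of the balanced part of $\bigotimes_t\cP_0$, so $\Fr$ is injective.

The degrees of corner monomials span the lattice $\{\lambda_1+\lambda_2+\lambda_3\in2X\}$. Preimages of $v_1',v_2'$ under $\pi$ have degrees generating the quotient $X/2X$. So every degree deep enough in the cone spanned by the corner degrees occurs in $\cP$. This has two consequences. First, the degrees of $\gr\cS_q(\Sigma)$ generate $X^{\mathsf E}$. Second, any homogeneous $w\in\cP$, multiplied by a high power of all six corner elements, is the factor at a given triangle of a nonzero balanced pure tensor.

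\emph{Step 1: the leading term in each triangle.} Let $\bar z$ be the leading term of a nonzero central element. Let $D_t\subset\cP$ be the smallest subspaces with $\bar z\in\bigotimes_tD_t$. The element $\bar z$ commutes with balanced homogeneous pure tensors, up to scalars depending on the degrees. It follows that $D_tw=wD_t$ for every homogeneous $w\neq0$ in $\cP$. Define $\sigma_w\in GL(D_t)$ by $dw=w\sigma_w(d)$.

If $w$ and $w'$ have the same degree, they can be completed to balanced tensors by the same factors. The minimality of $D_t$ then gives $\sigma_w=\sigma_{w'}$. Since $\sigma_{ww'}=\sigma_{w'}\sigma_w$ for all $w,w'$, these operators commute. Each $\sigma_w^2$ is scalar, because $2\deg w$ lies in the lattice of corner degrees. So the $\sigma_w$ are simultaneously diagonalizable. Applying Lemma \ref{triangle} to their eigenvectors, we obtain a unique expression
\[
\bar z=\sum_\mm\mm\,\phi_\mm,\qquad\phi_\mm\in\bigotimes_t\cP_0,
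\]
where $\mm$ runs over restricted monomials in all corners of the triangulation.

\emph{Step 2: matching the corners.} Choose an end of each edge $e$. Let $\eta_e,\eta_e'$ be the weights of $\mm$ at the two corners adjacent to that end. For balanced $w$ of degree $(\mu_e)$, we claim that in $\gr\cS_q(\Sigma)$
\[
(\mm\phi_\mm)\,w=\Big(\prod_eq^{\pm2(\eta_e-\eta_e',\mu_e)}\Big)\,w\,(\mm\phi_\mm),
\]
with signs depending only on the labeling of the corners.

To see this, draw both products with the same planar diagram, in which $w$ meets each edge nearer to the chosen end. The two products differ by changing the crossings with $w$. Crossings involving $\phi_\mm$ can be changed freely, by (Q3). A corner arc of weight $\eta$ need only cross the leg of $w$ on $e$ when its corner is at the chosen end of $e$. That crossing can be placed next to a Cartan product, where changing it costs $q^{\pm2(\eta,\mu_e)}$. The two corners lie on opposite sides of $e$, so they contribute opposite signs. This proves the claim.

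By uniqueness of the expression for $\bar z$, the displayed factor is $1$ whenever $\phi_\mm\ne0$. The degrees $(\mu_e)$ generate $X^{\mathsf E}$, so $\eta_e-\eta_e'\in X_0$. Both weights are restricted, hence equal. The ends were arbitrary, so the weights of $\mm$ are constant around each puncture.

\emph{Step 3: induction.} Each $\mm$ that occurs is thus, up to scalar, the leading term of one of the stated peripheral monomials. Each $\phi_\mm$ is then balanced, so it is the leading term of an element in the image of $\Fr$. Subtracting the corresponding central elements lowers the degree, and induction shows that the peripheral monomials span the center. They are independent by Lemma \ref{triangle}.
\end{proof}

\section{Annuli and Dehn twists}

Let $\gamma\subset\Sigma$ be a simple closed curve with Dehn twist $\tau$. For $f\in\cA$, let $L_f$ and $R_f$ be left and right multiplication by the threading $f(\gamma)$. These operators commute with each other and with $\tau$. In this section we find their joint spectrum.

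\subsection{Eigenvalues of a Dehn twist}

We first work over $\Lambda=\C[v^{\pm1},[12]_v^{-1}]$, with parameter $v$. Regard $\C[X]$ as the ring of functions on a torus $T$, and define $v^\mu t$ by $(v^\mu t)^\nu=v^{(\mu,\nu)}t^\nu$. For $\mu\in X$ define a homomorphism $\epsilon_\mu:(\Lambda\otimes\cA\otimes\cA)[\tau^{\pm1}]\to\Lambda[X]$ by
\[
L_f\mapsto f(t),\qquad R_f\mapsto f(v^{-2\mu}t),\qquad\tau\mapsto v^{-(\mu,\mu)}t^\mu .
\]

\begin{lemma}\label{spectrum}
For a suitable choice of the direction of $\tau$, each element of $\cS_v(\Sigma)$ is killed by $\bigcap_{\mu\in\Pi}\ker\epsilon_\mu$ for some finite $\cW$-stable set $\Pi\subset X$.
\end{lemma}

\begin{proof}
It suffices to treat a web meeting an annulus around $\gamma$ in $k$ radial single strands. Our operators act on it by inserting elements of the skein module $\cA_{k,k}$ of this marked annulus. That module is free over $\Lambda$, so we may work over $\C(v)$.

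There $\cA_{k,k}$ is the space of invariants in $H\otimes\operatorname{End}(V^{\otimes k})$. Filling the hole with a strand colored $L(\lambda)$ makes it act on $L(\lambda)\otimes V^{\otimes k}$. These actions are jointly faithful, because the map $H\to U$ defined by the double braiding is injective for generic $v$ \cite{JL,Bau}.

Each summand of $L(\lambda)\otimes V^{\otimes k}$ is $L(\lambda+\mu)$ for a weight $\mu$ of $V^{\otimes k}$. One of our two loops encircles all the strands, and the other encircles only the new one. With $\varrho=\omega_1+\omega_2$ and $t=v^{2(\lambda+\mu+\varrho)}$, they act by $f(t)$ and $f(v^{-2\mu}t)$. The Dehn twist acts by the ratio of ribbon twists,
\[
v^{(\lambda+\mu,\lambda+\mu+2\varrho)-(\lambda,\lambda+2\varrho)}=v^{-(\mu,\mu)}t^\mu .
\]
Interchanging the two loops amounts to inverting $\tau$. So we may take $\Pi$ to be the set of weights of $V^{\otimes k}$.
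\end{proof}

We return to the parameter $q$, and let $\cA_0$ act by threading along $\gamma$. Traces and eigenvalues of elements of $G$ refer to the 7-dimensional representation. The next result also holds at $q=1$, where $X_0=X$.

\begin{corollary}\label{eigenvalues}
For $z\in\cS_q(\Sigma)$, the $\cA_0$-module $\cA_0[\tau^{\pm1}]z$ is finitely generated.

Let $N$ be a $\tau$-stable $\cA_0$-submodule of the center. Let $\Omega\supset\C$ be algebraically closed, and let $\cA_0\to\Omega$ be evaluation at $A\in G(\Omega)$. Then every eigenvalue of $\tau$ on $N\otimes_{\cA_0}\Omega$ is a complex constant times a product of eigenvalues of $A$.
\end{corollary}

\begin{proof}
The polynomial $\prod_{\mu\in\Pi}(\tau-q^{-(\mu,\mu)}e^\mu)$ has coefficients in $\cA$, has invertible constant term, and kills $z$. Since $\cA$ is finite over $\cA_0$, the first claim follows.

An eigenvalue $\theta$ gives a point in the support of a finitely generated $\cA_0[\tau^{\pm1}]$-submodule of $N$. By lying over, it lifts to the support of the $(\cA\otimes\cA)[\tau^{\pm1}]$-module that this submodule generates. On that module $L_f=R_f$. The maps $\epsilon_\mu$ are finite, so Lemma \ref{spectrum} gives $\mu\in X$, $t\in T(\Omega)$ and $w\in\cW$ with
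\[
\theta\in\C^*t^\mu,\qquad q^{-2\mu}t=w(t),
\]
where $t|_{X_0}$ is conjugate to the semisimple part of $A$. The products of eigenvalues of $A$ are the $t^\nu$ with $\nu\in X_0$.

If $w=1$, then $\mu\in X_0$. If $w$ is a nontrivial rotation, then $t^\nu\in\C^*$ on the finite index sublattice $(1-w)X$, so $\theta\in\C^*$. Suppose $w$ is a reflection. After conjugating, it is the reflection in the root $\omega_j$, and it fixes $\alpha_i$, where $i\ne j$. Evaluating $q^{-2\mu}t=w(t)$ on $\omega_j$ and on $\alpha_i$ gives $t^{\omega_j}\in\C^*$ and $l_i\mid\mu^i$. Hence $\theta\in\C^*t^{\mu^i\omega_i}$, and $\mu^i\omega_i\in X_0$.
\end{proof}

\subsection{Twist flows}

Let $\Sigma$ be closed of positive genus, with $\pi_1\Sigma=\langle a,b,c,d,\ldots\mid[a,b][c,d]\cdots\rangle$. Write representations as $(A,B,C,\dots)$. Up to direction, the twist about $a$ is $B\mapsto BA$ and the twist about $b$ is $A\mapsto AB$.

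For $f\in\cA_0$, define $\grad f(A)\in\operatorname{Lie}G$ by $\langle\grad f(A),\zeta\rangle=\frac d{ds}f(Ae^{s\zeta})|_{s=0}$, using the Killing form. Goldman's twist flow \cite{Gol} along $a$ is $B\mapsto B\exp(s\grad f(A))$. Let $\xi_f$ be the corresponding derivation of $\cO(\Sigma)$. There are such flows along every nonseparating curve. We lift them to $\cS_q(\Sigma)$ by the usual construction for Poisson orders \cite{BG}.

\begin{lemma}\label{derivation}
There is a derivation $D_f$ of $\cS_q(\Sigma)$ with $D_f\circ\Fr=\Fr\circ\,\xi_f$.
\end{lemma}

\begin{proof}
Take $\gamma=a$. The module $\cS_v(\Sigma)$ is free, and $f(\gamma)$ is central at $v=q$. So $(L_f-R_f)/(v-q)$ specializes to a derivation $D$. It suffices to compare $D$ with $\xi_f$ on the once-punctured surface, whose skein algebra is a domain. We may therefore extend scalars from $\cA$, acting on the left, to $\C(T)$.

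Take $\Pi$ as in Lemma \ref{spectrum}. Let $\Phi$ be the Lagrange polynomial taking the value $(f(t)-f(v^{-2\mu}t))/(v-q)$ at $v^{-(\mu,\mu)}t^\mu$, for each $\mu\in\Pi$. Its coefficients are $\cW$-invariant, and they have a common denominator in $\Lambda\otimes\cA$ which is nonzero at $v=q$. By Lemma \ref{spectrum}, $D=\Phi(\tau)$ on the element considered. Thus $D$ acts on the $q^{-(\mu,\mu)}t^\mu$-eigenspace of $\tau$ by $2q^{-1}\partial_\mu f$, where $\partial_\mu t^\nu=(\mu,\nu)t^\nu$.

On the classical side, extending scalars from $\cA_0$ to $\C(T)$ makes $A$ a generic element of a maximal torus. Right translation of $B$ by this torus grades the functions by $X_0$. In degree $\mu$, the twist acts by $t^\mu$, and $\xi_f$ acts by a fixed nonzero multiple of $\partial_\mu f$. Since $\Fr$ commutes with $\tau$ and with $\cA_0$, a constant multiple of $D$ has the required property.
\end{proof}

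Call $A\in G$ \emph{ordinary} if the centralizer of its semisimple part has semisimple rank at most one. This excludes three points of $\operatorname{Spec}\cA_0$. For ordinary $A$, let $Z_A$ be the center of its centralizer. There are three possibilities, in which $h$ denotes a conjugate of a coroot:
\begin{itemize}
\item $A$ is regular semisimple, and $Z_A$ is a maximal torus;
\item $A$ is singular semisimple, and $Z_A=h(\mathbb G_m)$;
\item $A$ is regular but not semisimple, and $Z_A=h(\mathbb G_m)\times\mathbb G_a$.
\end{itemize}
In each case $Z_A$ is connected and contains $A$, and the vectors $\grad f(A)$ span its Lie algebra. For regular $A$ this is Steinberg's theorem that $G\to\operatorname{Spec}\cA_0$ is smooth at $A$ \cite{Ste}. In the second case the gradients lie in $\operatorname{Lie}Z_A$. They are not all zero, because the stabilizer of $A$ in $\cW$ is generated by one reflection.

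\section{Closed surfaces}

Let $\Sigma$ be closed of genus $g\ge1$. Write $\cS=\cS_q(\Sigma)$ and $\cO=\cO(\Sigma)$, and let $Z$ be the center of $\cS$.

For $g\ge2$, the scheme $\Hom(\pi_1\Sigma,G)$ is irreducible \cite{Li}, and it is reduced and normal of dimension $14(2g-1)$ \cite{HSS}. For $g=1$, the ring $\cO$ consists of the $\cW$-invariant functions on the square of a maximal torus \cite{LNY}. So $\cO$ is always a normal domain. Let $K$ be its fraction field.

\subsection{Moving central elements off a curve}

Let $\fp\subset\cO$ be a $\tau$-stable prime, and let $K_\fp$ be the fraction field of $\cO/\fp$. A \emph{generic representation} for $\fp$ is a homomorphism $\rho:\pi_1\Sigma\to G(\Omega)$, with $\Omega$ algebraically closed, such that evaluation $\cO\to\Omega$ has kernel $\fp$.

Let $\Theta\subset\Omega^*$ be the set of eigenvalues of those generalized $\tau$-eigenvectors in $\cO\otimes_{\cA_0}\Omega$ which do not vanish at $\rho$. This set is closed under products. Equivalently, it is the set of $\theta$ such that $\theta^j$ occurs in one of the exponential polynomials $j\mapsto(\tau^j\phi)(\rho)$, $\phi\in\cO$.

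\begin{definition}
The curve $\gamma$ is \emph{full} for $\fp$ if $\Theta$ contains every eigenvalue of $\rho(\gamma)$. This does not depend on the choice of $\rho$.
\end{definition}

\begin{lemma}\label{shift}
Suppose $\gamma$ is full for $\fp$, and $N\subset Z$ is a $\tau$-stable $\cO$-submodule killed by $\fp$. Then $N^\tau$ spans $N\otimes_\cO K_\fp$. This also holds at $q=1$.
\end{lemma}

\begin{proof}
The space $N\otimes_{\cA_0}\Omega$ is spanned by generalized eigenvectors $z$. The eigenvalues of $\rho(\gamma)$ are closed under inversion. So Corollary \ref{eigenvalues} and fullness give $\phi\in\cO\otimes_{\cA_0}\Omega$ with $\phi(\rho)\ne0$ such that $\phi z$ is killed by a power of $\tau-\kappa$, for some $\kappa\in\C^*$.

Since $\Omega$ is flat over $\cA_0/(\fp\cap\cA_0)$, Lemma \ref{basis}(1) gives $\phi z\in N^\tau\otimes\Omega$. The images of $z$ and $\phi z$ in $N\otimes_\cO\Omega$ differ by the nonzero scalar $\phi(\rho)$.
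\end{proof}

Let $Y\subset\Hom(\pi_1\Sigma,G)$ be the zero set of $\fp$. Call $\fp$ \emph{invariant} if it is stable under the mapping class group and under the derivations $\xi_f$ of all nonseparating curves. Then $Y$ is preserved by $B\mapsto Bs$ for $A$ ordinary and $s\in Z_A$, and symmetrically with $A,B$ interchanged. This is an algebraic statement, so it holds over $\Omega$ as well.

\begin{lemma}\label{full}
\begin{enumerate}
\item If $\fp$ is invariant and $\rho(a)$ is regular semisimple, then $a$ is full for $\fp$. In particular $a$ is full for $\fp=0$.
\item If $g\ge2$, the separating curve $[a,b]$ is full for $\fp=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By invariance, every nonseparating simple loop has regular semisimple image. If $g=1$, enlarge $\Omega$ and replace $B$ by $Bs$, with $s$ a generic point of $Z_A$. The result specializes to $\rho$, so it is still generic for $\fp$. Every eigenvalue of $A$ then occurs in $\tr(BsA^j)$.

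If $g\ge2$, replace instead $A$ by $A'=As$, with $s$ a generic point of $Z_B$. Consider the matrix algebra generated by $A'$ and all $\grad f(C)$. The seven weights of the torus $Z_C$ are distinct, so this algebra is spanned by matrix units in a weight basis, which does not depend on $s$. It therefore contains all specializations of $A'$. In particular it contains $A$ and $AB^{-1}$, and hence $B^{-1}$.

Let $P_\theta$ be a spectral projection of $A'$. Since $\tr(B^{-1}BP_\theta)\ne0$, some word $\Psi$ in $A'$ and the $\grad f(C)$ has $\tr(\Psi BP_\theta)\ne0$. The expression $\tr(\Psi B)$ defines an element of $\cO$ whose twists take the values $\tr(\Psi BA'^j)$. So $\theta\in\Theta$.

(2) At a generic representation, $M=[A,B]$ is regular semisimple and each side of the curve acts irreducibly. Indeed, these are open conditions, and they hold at $(A,B,B,A,1,\dots,1)$ for general $A,B$. Let $g_1,g_2$ be images of loops on the two sides. The twists of $\tr(g_1g_2)$ take the values $\tr(g_1M^jg_2M^{-j})$. Since $g_1$ and $g_2$ each range over a spanning set of matrices, $\Theta$ contains every ratio of eigenvalues of $M$. One of these eigenvalues is $1$.
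\end{proof}

\begin{lemma}\label{nontorsion}
Let $\tau$ be the twist about a nonseparating curve $\gamma$. Every nonzero element of $\cS^\tau$ has zero annihilator in $\cO$.
\end{lemma}

\begin{proof}
The annihilator is a $\tau$-stable ideal. If it is nonzero, it contains some nonzero $\phi\in\cO^\tau$, by Lemmas \ref{shift} and \ref{full} at $q=1$. We show that $\phi$ acts injectively on $\cS^\tau$. For $g=1$ this is clear, as $\cS^\tau=\cA$ and $\cO^\tau=\cA_0$.

Let $g\geq2$. Choose a spine $\Gamma$ of $\Sigma'=\Sigma\setminus\gamma$ with one vertex and $r=2g-1$ edges. Let $\delta_1,\delta_2\in\C[G^r]^G$ be the differences of the fundamental characters on the two peripheral loops, and let $D\subset G^r$ be their zero set.

Every component of $D$ has codimension at most two. Each peripheral loop belongs to a free basis of $\pi_1\Sigma'$, and nonregular elements have codimension three in $G$ \cite{Ste}. So both peripheral holonomies are regular on a dense subset of $D$. Regular elements with equal characters are conjugate \cite{Ste}, so these representations extend to $\Sigma$. Thus $D$ is the closure of the image of the restriction map from $\Hom(\pi_1\Sigma,G)$. The fibers of that map are cosets of centralizers, of dimension at least two. Hence $D$ is irreducible of codimension exactly two.

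It follows that $\delta_1,\delta_2$ is a regular sequence and that $\C[G^r]/(\delta)$ has only one associated prime. A lift of $\phi$ to $\cO(\Sigma')$ does not vanish on $D$, so it acts injectively on this quotient. By flatness (Lemma \ref{finite}), it acts injectively on $\cL_\Gamma/(\delta)$. Flatness also gives the exact sequence
\[
0\to\cL_\Gamma\to\cL_\Gamma^{\oplus2}\to(\delta)\cL_\Gamma\to0 .
\]
Since $H^1(U,\cL_\Gamma)=0$ by (Q1), taking invariants shows that $\cS_q(\Sigma')/(\delta)$ embeds in $\cL_\Gamma/(\delta)$.

Finally, the diagonal is an irreducible component of the spectrum of $(\cA\otimes\cA)/(\delta)=\cA\otimes_{\cA_0}\cA$. So $\cA$ embeds in this ring as an $\cA\otimes\cA$-module. By Lemma \ref{basis}(2), $\cS^\tau$ embeds $\cO(\Sigma')$-linearly in $\cS_q(\Sigma')/(\delta)$.
\end{proof}

\subsection{The center has no torsion}

\begin{proposition}\label{torsionfree}
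The $\cO$-module $Z$ is torsion-free.
\end{proposition}

\begin{proof}
Suppose not. Choose $\fp\ne0$ maximal among annihilators of nonzero elements of $Z$. It is prime, and $N=\{z\in Z:\fp z=0\}$ is nonzero and torsion-free over $\cO/\fp$. By Lemma \ref{nontorsion},
\begin{equation}\label{nofixed}
N^\tau=0\quad\text{for the twist $\tau$ about any nonseparating curve.}
\end{equation}

\emph{Step 1: $\fp$ is invariant.} Let $Z'$ consist of the elements of the localization $Z_\fp$ killed by a power of $\fp$. It is nonzero and stable under $D_f$, and it is finitely generated by Lemma \ref{finite}. For $\phi\in\fp$, take the least $j$ with $\phi^jZ'=0$. Applying $D_f$ gives $\xi_f(\phi)\phi^{j-1}Z'=0$, so $\xi_f(\phi)\in\fp$. Thus the twist flows preserve $Y$.

The class of $A$ in $\operatorname{Spec}\cA_0$ is not constant on $Y$. Otherwise, Corollary \ref{eigenvalues} would put each element of $N$ in a finite-dimensional $\tau$-stable subspace, contradicting Lemma \ref{basis}(1) and \eqref{nofixed}. So $A$ is ordinary over a dense open subset of $\operatorname{Spec}\cO/\fp$. There $B\mapsto BA$ is achieved by a twist flow, so the twist about $a$ preserves $\fp$. The same holds for all nonseparating twists, and these generate the mapping class group.

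By Lemma \ref{shift} and \eqref{nofixed}, $a$ is not full for $\fp$. Let $\rho=(A,B,\dots)$ be generic for $\fp$. By Lemma \ref{full}, $A$ is not regular semisimple. So its semisimple part is $h(u)$, where $h$ is conjugate to a coroot and $u$ is transcendental over $\C$.

\emph{Step 2: the twists of $b$.} Let $\Delta\subset\operatorname{Spec}\cA_0$ be the image of $h(\mathbb G_m)$. It is a plane curve, whose normalization is a line with coordinate $\psi=u+u^{-1}$. By invariance, the class of every nonseparating simple loop $\gamma$ lies in $\Delta$ throughout $Y$. This defines elements $\psi_\gamma\in K_\fp$. Since $Z_A$ is normal, $s\mapsto\psi(Bs)$ is a regular function on $Z_A$.

If $Z_A$ has a factor $\mathbb G_a$, this function is constant along it. To see this, let $f_0$ be the reduced equation of $\Delta$. The vector $\grad f_0(A)$ is nonzero and orthogonal to the Lie algebra of $h(\mathbb G_m)$, so it spans $\operatorname{Lie}\mathbb G_a$. The derivative of any $f(B)$ in this direction is $\langle\grad f(B),\grad f_0(A)\rangle$. This is also the derivative of $f_0(A)$ under a twist flow along $b$, so it vanishes on $Y$.

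Let $e\in\{1,2\}$ be the largest weight of $h$ in the 7-dimensional representation. On $\Delta$ the trace is a polynomial of degree $e$ in $\psi$, while $\tr(Bh(s))$ involves only $s^{-e},\dots,s^e$. Therefore
\[
\psi(Bh(s))=k_+s+k_0+k_-s^{-1},\qquad \psi(BA^j)=k_+u^j+k_0+k_-u^{-j},
\]
for some $k_\pm,k_0\in\Omega$.

\emph{Step 3: three cases, each contradictory.}

Suppose $k_+k_-\ne0$. The ring $\C[\Delta]$ has finite codimension in $\C[\psi]$, so it contains polynomials of every large degree $m$. Evaluating them on $b$ shows that $u^{\pm m}\in\Theta$ for all large $m$. Hence $\Theta\supset u^\Z$ and $a$ is full, a contradiction.

Suppose exactly one of $k_\pm$ is nonzero. Then $u^{\pm1}$ is the ratio of consecutive differences of the sequence $\psi(BA^j)$, so $u\in K_\fp$. Thus $\psi_a^2-4$ is a square in $K_\fp$, and by invariance so is $\psi_b^2-4$. The representation $(A,Bh(s),\dots)$ specializes to $\rho$, so it defines an embedding $K_\fp\to\Omega(s)$. It follows that $(k_\pm s^{\pm1}+k_0)^2-4$ is a square in $\Omega(s)$. This is false, since it has simple zeros.

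Suppose $k_+=k_-=0$. For $g=1$ this is impossible: $B$ commutes with $h(s)$, so the eigenvalues of $Bh(s)$ vary with $s$. Let $g\geq2$. We have $\psi_b=\psi_{ba}$, so by invariance $\psi_\gamma=\psi_{\gamma'}$ whenever $\gamma,\gamma'$ meet once. Any two nonseparating curves are joined by a chain of such pairs \cite[Ch.~4]{FM}. So all of them give the same action of $\cA_0$ on $N$, and this action factors through $\C[\Delta]$.

Take twists $\tau_1,\tau_2$ about disjoint nonisotopic nonseparating curves, and take $0\ne z\in N$. By Corollary \ref{eigenvalues}, $\C[\Delta][\tau_1,\tau_2]z$ is finite over the one-dimensional ring $\C[\Delta]$. So a nonzero complex polynomial in $\tau_1,\tau_2$ kills $z$. No basis web occurring in $z$ can then have a free $\Z^2$-orbit. By Lemma \ref{basis}(1), each is fixed by $\tau_1$ or by $\tau_2$. Hence $(\tau_2-1)(\tau_1-1)z=0$, contradicting \eqref{nofixed}.
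\end{proof}

\subsection{The center}

\begin{theorem}\label{closed}
For a closed surface $\Sigma$, the map $\Fr:\cO(\Sigma)\to Z(\cS_q(\Sigma))$ is an isomorphism.
\end{theorem}

\begin{proof}
By Proposition \ref{torsionfree}, we have inclusions $\cO\subset Z\subset Z\otimes_\cO K$. The ring $Z$ is finite over the normal domain $\cO$, so it suffices to prove that $Z\otimes_\cO K=K$. Take $\gamma=a$ if $g=1$, and $\gamma=[a,b]$ otherwise. By Lemmas \ref{shift} and \ref{full}, it suffices to prove that $Z^\tau\subset K$.

Let $g=1$. An element of $Z^\tau$ is $f(\gamma)$ for some $f\in\cA$. Gluing the two boundary circles of the annulus gives a map $\cA_{1,1}\to\cS$. It sends the $\mathsf a^i\mathsf c^j$ to basis webs, since for $j>0$ all faces are hexagons. These webs are distinct, by their numbers of vertices and by Lemma \ref{basis}(1). Since $f(\gamma)$ commutes with the image of $\mathsf a-1$, we get $(F^\star f-F_\star f)(\mathsf a-1)=0$. So $f\in\cA_0$ by Proposition \ref{transparent}.

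Let $g\ge2$. We first show that the fraction field of $\cA_0$ is algebraically closed in $K$. An element of $K$ integral over $\cA_0$ lies in $\cO$. It has finite orbit under the twist about any curve disjoint from $\gamma$. By Lemma \ref{basis}(1), its basis webs can be isotoped off each such curve. Every essential simple closed curve in a neighborhood of one of these webs is then isotopic to $\gamma$. So the webs lie in an annulus around $\gamma$, and the element is in $\cA_0$.

Let $E\subset\C[\mathsf a^{\pm1},\mathsf c]$ be the subring generated by $F^\star\cA$ and $F_\star\cA$. It is a domain, finite over $\cA_0$. By the previous paragraph, $K\otimes_{\cA_0}E$ is a field.

Next, take a nonseparating loop on each side of $\gamma$, and join the two by an edge crossing $\gamma$ once. The result $W$ is a basis web which cannot be isotoped off $\gamma$, so $w=(\tau-1)W$ is nonzero. The element $w$ misses a parallel copy of either loop, so it is nonzero in $K\otimes_\cO\cS$ by Lemma \ref{nontorsion}. By Section \ref{A11}, the operators $L_f,R_f$ act on $w$ by inserting $F^\star f,F_\star f$. So the field $K\otimes_{\cA_0}E$ acts on the submodule generated by $w$, and no nonzero element of it kills $w$.

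Now let $z\in Z^\tau$. By Lemma \ref{basis}(2), $\cS^\tau=\cS_q(\Sigma_1)\otimes_\cA\cS_q(\Sigma_2)$, where $\Sigma_1,\Sigma_2$ are the sides of $\gamma$. After inverting the nonzero elements of $\cA_0$, this is a tensor product over a field. Its center is then the tensor product of the two centers, which are given by Theorem \ref{punctured}. So after multiplying $z$ by a nonzero element of $\cA_0$, we may write
\[
z=\sum_j\phi_j\,f_j(\gamma),\qquad f_j\in\cA,
\]
with $\phi_j\in\cO$ linearly independent over $\cA_0$. Since $z$ commutes with $w$,
\[
\sum_j\phi_j\otimes(F^\star f_j-F_\star f_j)=0\quad\text{in }K\otimes_{\cA_0}E .
\]
Hence each $f_j$ is transparent. By Proposition \ref{transparent}, $f_j\in\cA_0$, and so $z\in\cO$.
\end{proof}

\section{Power sum elements}

We finish by comparing the image of $\Fr$ with the elements constructed in \cite{B+}. Sikora \cite{Sik} showed that traces fail to generate the coordinate rings of $SO_{2m}$ character varieties. We show that the same happens for $G_2$.

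\begin{theorem}\label{knots}
If $\chi(\Sigma)<0$, threadings of transparent polynomials along knots generate a proper subalgebra of $\Fr(\cO(\Sigma))$. In particular, the threadings of $P_n$ and $Q_n$ do not generate $\Fr(\cO(\Sigma))$.
\end{theorem}

\begin{proof}
By Theorem \ref{A}, these threadings are the images of the functions $\rho\mapsto f(\rho(\gamma))$, with $f\in\C[G]^G$ and $\gamma\in\pi_1\Sigma$. Since $\Lambda^2\C^7=\C^7\oplus\operatorname{Lie}G$, these functions are polynomials in traces of elements of $\pi_1\Sigma$. As $\Fr$ is injective, we must show that traces do not generate $\cO(\Sigma)$.

The group $\pi_1\Sigma$ surjects onto the free group of rank two. This gives a surjection $\cO(\Sigma)\to\C[G^2]^G$ taking traces to traces. Traces extend to $O_7\supset G$, so it suffices to show that the restriction map $\C[O_7^2]^{O_7}\to\C[G^2]^G$ is not surjective.

The centralizer of an involution in $G$ is $(SL_2\times SL_2)/\pm1$. Labeling its representations by dimensions, we have
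\[
\C^7=(2\otimes2)\oplus(3\otimes1),\qquad\operatorname{Lie}G=(3\otimes1)\oplus(1\otimes3)\oplus(4\otimes2).
\]
Let $\rho=((\mathbf i,A),(\mathbf j,B))$, where $\mathbf i,\mathbf j$ generate the quaternion group and $A,B$ generate a Zariski dense subgroup of $SL_2$. Under $\rho$, the space $\C^7$ is the sum of an irreducible 4-dimensional representation and three distinct characters. So $\rho$ has closed orbits, with stabilizer $\{\pm1\}^4$ in $O_7$. Its stabilizer in $G$ is $\{\pm1\}$, because the centralizer of the second $SL_2$ is the first. We apply Luna's slice theorem \cite{Luna} to both actions.

For $G$, the slice is $\operatorname{Lie}G$, with 6 even and 8 odd coordinates. Let $\mathfrak m\subset\C[G^2]^G$ be the ideal of $\rho$. Then $\dim\mathfrak m/\mathfrak m^2=6+36=42$, and invariants vanishing to order at least three at $\rho$ lie in $\mathfrak m^2$.

For $O_7$, the slice is $\Lambda^2\C^7$. It contains the trivial character six times, three other characters four times each, and three further characters once each. Modulo products and functions vanishing to order at least three, the invariants vanishing at $\rho$ therefore span a space of dimension $6+3\cdot10+3=39$. Their image in $\mathfrak m/\mathfrak m^2$ has dimension at most $39<42$.
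\end{proof}

\end{document}
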